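\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ord}{\mathrm{ord}}
\font\cyr=wncyr10
\newcommand{\Sha}{\hbox{\cyr X}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
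\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Counting Hilbert modular forms in the cyclotomic tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iwasawa's class number formula counts the unramified characters of the layers $F_n$ of a $\BZ_p$-extension. We consider the same question in rank two, for the cyclotomic tower of a totally real field: how many ordinary Hilbert eigenforms of weight two over $F_n$ lift a given residual representation? We show that their number is bounded below in terms of the adjoint Iwasawa invariants. It is $\gg p^{\lambda n}$ if $\mu=0$, and $\gg 2^{p^n}$ if $\mu>0$. Apart from one minimal case, where the count is exact, every layer carries an eigenform which is not a base change. The proof studies the Galois action on the limit deformation ring $R_\infty$, which is not assumed to be Noetherian. Its Galois-theoretic part applies to all semisimple groups.
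\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

\subsection{Setup}
Fix an odd prime $p$ and a totally real field $F$ in which $p$ is unramified. Let $e$ be the number of primes of $F$ above $p$. Write $F=F_0\subset F_1\subset\cdots$ for the layers of the cyclotomic $\BZ_p$-extension $F_\infty/F$. Fix also a finite set $S$ of places of $F$ which includes those above $p$ and $\infty$. We put $\Gamma_n=\Gal(F_S/F_n)$, where $F_S/F$ is the largest extension unramified outside $S$.

Let $\bar\rho:\Gamma_0\to\GL_2(k)$ be the residual representation of an ordinary Hilbert eigenform of weight two. Let $h_n$ be the number of such eigenforms over $F_n$ which lift $\bar\rho$ and are unramified outside $S$. In rank one the corresponding number is the order of a $p$-class group, and equals $p^{\mu p^n+\lambda n+\nu}$ for large $n$. In rank two the natural invariants $\lambda,\mu$ are those of the adjoint Selmer group. Under the Taylor--Wiles hypothesis we prove that one of the following holds for all $n$:
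$$
\begin{array}{ll}
h_n=h_0\,p^{en} & \text{if } \mu=0,\ \lambda=e,\\[2pt]
h_n\geq (p^{n-1}/\lambda)^{\lambda} & \text{if } \mu=0,\ \lambda>e,\\[2pt]
h_n\geq 2^{\,p^n-e} & \text{if } \mu>0.
\end{array}
$$
The precise statement is Theorem \ref{hilbert}. It is deduced from Theorem \ref{main}, which concerns deformation rings for any semisimple group.

The order of the adjoint Selmer group measures the congruences satisfied by one eigenform. By itself it does not bound the number of congruent forms from below, since two forms may be congruent modulo a large power of $p$. The extra information comes from the action of $\Gal(F_\infty/F)$ on $R_\infty=\varprojlim R_n$, the limit of the ordinary deformation rings. Eigenforms are periodic points of this action. In characteristic $p$, the $p^n$-th iterate of a unipotent automorphism of a formal polydisc agrees with the identity to an order proportional to $p^n$. Thus the equations of $R_n$ vanish to high order if there are boundedly many of them. Otherwise there are at least $p^n-e$ equations, each vanishing to order two or more.

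\subsection{Context}
Hida introduced $R_\infty$ and raised the problem of the growth of $R_n$ (\cite{Hi1}, \cite[pp.~354--357]{Hi2}). He showed that $R_\infty$ is Noetherian when the adjoint $\mu$-invariant is zero. Burungale and Clozel \cite{BC} proved that $R_\infty\simeq W(k)[\![X_1,\dots,X_s]\!]$, assuming that it is Noetherian and that two further $\mu$-invariants vanish. They asked for the arithmetic meaning of $s$, for its relation to modular forms along the tower, and for a version for other groups. With Mazur they showed that $s$ can be arbitrarily large \cite{BCM}. Ray and Sujatha \cite{RS} proved that the Noetherian property is equivalent to $\mu=0$, and \cite{BC} reports a generalisation of the smoothness theorem by Tilouine and Urban. We include a short proof of smoothness in the generality we need (\S\ref{ss:limit}). What we add to these works is the count of the points of $R_n$.

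Several of our tools are borrowed. The description of a deformation ring as a ring of coinvariants is Hida's. The link between twisted adjoint Selmer groups and forms which are not base changes goes back to Doi, Hida and Ishii \cite{DHI}. Over function fields, the count of rank two local systems along the constant tower is due to Drinfeld \cite{Dr}, and de Jong \cite{dJ} treats arithmetic deformations as fixed points on a smooth geometric deformation space. Lemma \ref{iterate}(a) is the basic estimate in the theory of wild automorphisms \cite{Sen}. Lemma \ref{iterate}(b) is in the spirit of Litt's finiteness theorem \cite{Li}.

We do not prove the central conjecture of the subject, that the adjoint $\mu$-invariant vanishes when $\bar\rho$ has large image. Even for the Selmer group of an elliptic curve over $\BQ$, the theorem of Geng and Zhai \cite{GZ} omits finitely many primes. Nor do we obtain matching upper bounds for $h_n$ outside the minimal case.

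\vskip3mm
\textit{Notations}
\vskip2mm

Put $\Delta=\Gal(F_\infty/F)$. Fix a topological generator $\gamma$, and set $\gamma_n=\gamma^{p^n}$.

Each prime $\fp\mid p$ of $F$ is totally ramified in $F_\infty$. When $\fp$ is understood we put $K_n=F_\fp F_n$ for $n\leq\infty$, and write $I_n\subset G_{K_n}$ for the inertia group. Thus $I_0/I_\infty=\Delta$.

The cyclotomic character and its reduction are both denoted by $\omega$. The valuation $v$ of $\overline{\BQ}_p$ satisfies $v(p)=1$. The field $k$ is finite of characteristic $p$, and $W=W(k)\subset\overline{\BZ}_p$. A \textit{coefficient ring} is a profinite local $W$-algebra with residue field $k$. Its maximal ideal is written $\fm$, and homomorphisms are continuous.

\subsection{Ordinarity}\label{ss:ord}
Let $G$ be a smooth affine group scheme over $W$ whose identity component is split semisimple of rank $r$. For a coefficient ring $A$ put $\widehat G(A)=\ker(G(A)\to G(k))$, and likewise for other groups. Set
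$$t=er.$$

Let $\bar\rho:\Gamma_0\to G(k)$ be continuous. For each $\fp\mid p$ we fix a Borel subgroup $B=B_\fp$ of the identity component such that $\bar\rho(G_{K_0})\subset B(k)$. Let $N$ be its unipotent radical and $T=B/N\simeq\mathbb G_m^r$. We also fix a lift $\chi:G_{K_0}\to T(W)$ of the character $\bar\chi$ induced by $\bar\rho$. Write $\fg,\fb,\fn,\ft$ for the Lie algebras over $k$, with the adjoint Galois action. The following are assumed throughout.
\begin{itemize}
\item[(irr)] $H^0(\Gamma_0,\fg)=H^0(\Gamma_0,\fg^*(1))=0$.
\item[(odd)] Each complex conjugation fixes a subspace of $\fg$ of dimension exactly $\dim\fn$.
\item[(reg)] $\alpha\circ\bar\chi\neq 1,\omega$ for each $\fp\mid p$ and each root $\alpha$ of $T$ in $\fn$.
\end{itemize}
They persist over $F_n$, because $F_n/F$ is a totally real $p$-extension.

Let $\rho:G_{K_n}\to G(A)$ be a lift of $\bar\rho$, some $\widehat G(A)$-conjugate of which takes values in $B(A)$. Projecting to $T(A)$ and dividing by $\chi$ gives a character
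$$\theta_\rho:G_{K_n}\to\widehat T(A)=(1+\fm)^r.$$
It does not depend on the conjugate (Lemma \ref{flag}). We say that $\rho$ is \textit{ordinary} if $\theta_\rho(I_n)=1$. Following Hida, we say that $\rho$ is \textit{locally cyclotomic} if $\theta_\rho(I_\infty)=1$. A lift of $\bar\rho|_{\Gamma_n}$ has one of these properties if it has it at every $\fp\mid p$. No condition is imposed at the other places of $S$.

The setting of \cite{BC} is the case $G=\mathrm{PGL}_2$, $\chi|_{I_0}=\omega$. Indeed, suppose that $\bar\rho:\Gamma_0\to\GL_2(k)$ has determinant $\omega$, is absolutely irreducible on $G_{F(\zeta_p)}$, and at each $\fp\mid p$ has the form
\begin{equation}\label{shape}
\begin{pmatrix}\omega\varepsilon&*\\0&\varepsilon^{-1}\end{pmatrix},\qquad \varepsilon\text{ unramified},\quad \varepsilon^2\not\equiv1 \bmod\fm .
\end{equation}
Then the three hypotheses hold. Since $p$ is odd, the ordinary lifts of the projective representation correspond to the lifts of $\bar\rho$ which have determinant $\omega$ and the form \eqref{shape}.

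\subsection{Deformation rings along the tower}\label{ss:rings}
A deformation is a $\widehat G(A)$-conjugacy class of lifts. By (irr), Lemma \ref{flag} and Schlessinger's criterion, the ordinary and the locally cyclotomic deformations of $\bar\rho|_{\Gamma_n}$ are represented by Noetherian coefficient rings $R_n$ and $H_n$ (cf.~\cite{Ti}). We put
$$h_n=\dim_k R_n/pR_n\ \leq\ \infty .$$

Consider the universal characters $\theta_\rho$ over $H_n$, one for each $\fp$, and evaluate them at $\gamma_n\in I_n/I_\infty$. This gives $t$ elements $1+Y_1,\dots,1+Y_t$ of $H_n$. So $H_n$ is a $W[\![Y_1,\dots,Y_t]\!]$-algebra, and
\begin{equation}\label{weight}
R_n=H_n/(Y_1,\dots,Y_t).
\end{equation}

By (irr), restriction is injective on $H^1(\Gamma_n,\fg)$. Hence the restriction maps $R_{n+1}\to R_n$ and $H_{n+1}\to H_n$ are surjective. The second one sends $1+Y_i$ to $(1+Y_i)^p$. Put
$$R_\infty=\varprojlim R_n,\qquad \CT=\Hom(R_\infty,k[x]/x^2).$$
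Any map from $R_\infty$ to an Artinian ring factors through some $R_n$. In particular the tangent space $\CT$ is the increasing union of the tangent spaces of the $R_n$. It is finite if and only if $R_\infty$ is Noetherian.

An element $\sigma\in\Gamma_0$ acts on deformations of $\bar\rho|_{\Gamma_n}$ by sending $\rho$ to $\tau\mapsto g^{-1}\rho(\sigma\tau\sigma^{-1})g$, where $g\in G(W)$ lifts $\bar\rho(\sigma)$. The subgroup $\Gamma_n$ acts trivially. So, for a given $\fp$, we may take $\sigma$ in $I_0$. This shows that both local conditions are preserved, and that the $Y_i$ are unchanged. Thus $\Delta$ acts compatibly on $R_n$, $H_n$ and $R_\infty$, and its action on $H_n$ is $W[\![Y_1,\dots,Y_t]\!]$-linear.

\subsection{Main result}
\begin{thm}\label{main}
Let $\bar\rho:\Gamma_0\to G(k)$ be as in \S\ref{ss:ord}.
\begin{itemize}
\item[(i)] Suppose $R_\infty$ is Noetherian. Then $R_\infty\simeq W[\![X_1,\dots,X_s]\!]$ with $s\geq t$. Let $a\geq0$ be least such that $\gamma_a$ acts trivially on $\CT$. Then $p^a<ps$, and
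$$h_n\geq p^{s(n-a)}\qquad\text{for all } n.$$
\item[(ii)] Suppose $R_\infty$ is not Noetherian. Then
$$h_n\geq 2^{\,p^n-t}\qquad\text{for all } n.$$
\item[(iii)] Suppose all the $h_n$ are finite. If $R_\infty$ is Noetherian and $s=t$, then $\Delta$ acts trivially on $R_\infty$ and $h_n=h_0p^{tn}$. In every other case, for each $n\geq1$, the element $\gamma_{n-1}$ acts non-trivially on $R_n$ and $h_n>p^th_{n-1}$.
\end{itemize}
\end{thm}

Now let $\bar\rho$ be two-dimensional, as at the end of \S\ref{ss:ord}, and fix an isomorphism $\overline{\BQ}_p\simeq\mathbb C$. Let $\CE_n$ be the set of cuspidal automorphic representations $\pi$ of $\GL_2$ over $F_n$, of parallel weight two, whose Galois representation $\rho_\pi$ is an ordinary lift of $\bar\rho|_{\Gamma_n}$. Thus $\rho_\pi$ is unramified outside $S$, has determinant $\omega$, and has the form \eqref{shape} above $p$.

Suppose $\CE_0$ is not empty, and let $\rho:\Gamma_0\to\GL_2(\CO)$ be attached to one of its members. After enlarging $k$, we may take for $\CO$ the ring of integers of a totally ramified extension $E$ of $W[1/p]$. Put $M=\Ad^0\rho\otimes E/\CO$, and let $M^+\subset M$ be the strictly upper triangular part at $\fp$. Set
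$$\Sel_n=\ker\Big(H^1(\Gamma_n,M)\to\bigoplus_{\fp\mid p}H^1(I_n,M/M^+)\Big),\qquad X=\Hom_\CO\big(\varinjlim\Sel_n,E/\CO\big).$$
The $\CO[\![\Delta]\!]$-module $X$ is finitely generated and torsion (\S\ref{ss:auto}). Let $\lambda,\mu$ be its Iwasawa invariants.

\begin{thm}\label{hilbert}
Let $p\geq7$ and assume
\begin{itemize}
\item[(Aut)] $\CE_0\neq\emptyset$.
\end{itemize}
Then $|\CE_n|=h_n$, and exactly one of the following holds.
\begin{itemize}
\item[(a)] $\mu=0$ and $\lambda=e$. Then $|\CE_n|=|\CE_0|\,p^{en}$ for all $n$, and $\Delta$ acts trivially on $\CE_n$.
\item[(b)] $\mu=0$ and $\lambda>e$. Then $|\CE_n|\geq(p^{n-1}/\lambda)^\lambda$ for all $n$.
\item[(c)] $\mu>0$. Then $|\CE_n|\geq2^{\,p^n-e}$ for all $n$.
\end{itemize}
In cases {\rm (b)} and {\rm (c)}, for every $n\geq1$, some member of $\CE_n$ is not a base change from $F_{n-1}$.
\end{thm}

In particular, if one layer carries an eigenform of this kind which is not $\Delta$-invariant, then every layer above $F$ does. Also, a single $n$ with $|\CE_n|<2^{p^n-e}$ forces $\mu=0$.

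When $\mu=0$ the new eigenforms have increasingly ramified coefficients.

\begin{cor}\label{fields}
In the situation of Theorem \ref{hilbert}, suppose $\mu=0$, and let $a$ be as in Theorem \ref{main}. Let $j\geq1$ and $n\geq a+j$. Suppose that the traces of $\rho_\pi$, for some $\pi\in\CE_n$, generate an extension of $\BQ_p$ with ramification index at most $p^j$. Then $\pi$ is the base change of a member of $\CE_{a+j}$.

Consequently, only finitely many isogeny classes of elliptic curves over $F_\infty$ have good reduction outside $S$, good ordinary reduction above $p$, and $p$-torsion isomorphic to $\bar\rho$ over $k$.
\end{cor}

\begin{remark}
The following comments are not used in the proofs.
\begin{itemize}
\item[(1)] Suppose $\bar\rho$ is induced from a CM quadratic extension $L/F$ in which the primes above $p$ split. Twisting by anticyclotomic class group characters then produces as many members of $\CE_n$ as the $p$-part of the relative class number of $LF_n$. So Iwasawa's formula accounts for a part of $h_n$.
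\item[(2)] The exponent $\lambda$ cannot be increased in general. Add to $S$ a Taylor--Wiles prime $\mathfrak q$ which is inert in $F_\infty$. This raises $\lambda$ by one. By freeness over the diamond operators, it multiplies $h_n$ by the $p$-part of $(N\mathfrak q)^{p^n}-1$. Starting from case (a), examples of which are listed in \cite{BC}, one obtains $h_n\asymp p^{\lambda n}$ with $\lambda$ as large as desired.
\item[(3)] If the conditions at $p$ and on the $p$-torsion are dropped, Shafarevich's finiteness theorem fails over $F_\infty$ \cite{SV}.
\end{itemize}
\end{remark}

\section{Local cohomology}\label{s:local}

In this section we fix $\fp\mid p$ and write $K=K_n$. The Jordan--H\"older factors of $\fg/\fb$ and of $\fn^*(1)$ are the characters $(\alpha\circ\bar\chi)^{-1}$ and $\omega(\alpha\circ\bar\chi)^{-1}$. So (reg) and local duality give
\begin{equation}\label{vanish}
H^0(K,\fg/\fb)=0,\qquad H^2(K,\fn)=0.
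\end{equation}
A surjection $\widetilde A\to A$ of Artinian coefficient rings is \textit{small} if its kernel has length one. We then identify the kernel with $k$.

\subsection{Uniqueness of the flag}
\begin{lem}\label{flag}
Let $\rho:G_K\to B(A)$ be a lift of $\bar\rho$, and let $g\in G(A)$ have reduction in $B(k)$. If $g\rho g^{-1}$ takes values in $B(A)$, then $g\in B(A)$.
\end{lem}
\begin{proof}
We may assume that $A$ is Artinian. By induction on the length, we may also assume that the claim holds in a small quotient of $A$. After multiplying $g$ on the left by an element of $B(A)$, we have $g=1+Z$ with $Z\in\fg$. Then
$$g\rho(\tau)g^{-1}\rho(\tau)^{-1}=1+(Z-\tau Z)$$
lies in $B(A)$ for all $\tau$. So the image of $Z$ in $\fg/\fb$ is invariant, and $Z\in\fb$ by \eqref{vanish}.
\end{proof}

\subsection{The local conditions}
Let $*$ stand for $\ord$ or $\cyc$. Let $U_*\subset\Hom(G_K,\ft)$ be the space of homomorphisms trivial on $I_n$, respectively on $I_\infty$. Since
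\begin{equation}\label{free}
G_K/I_n\simeq\widehat\BZ,\qquad G_K/I_\infty\simeq\widehat\BZ\times\BZ_p,
\end{equation}
we have $\dim U_\ord=r$ and $\dim U_\cyc=2r$. By \eqref{vanish}, $H^1(K,\fb)$ injects into $H^1(K,\fg)$. The tangent space of the condition $*$ is the inverse image $L_*\subset H^1(K,\fb)$ of $U_*$.

\begin{lem}\label{local}
\noindent
\begin{itemize}
\item[(i)] A lift to $A$ of type $*$ extends, along any small surjection $\widetilde A\to A$, to a lift of type $*$.
\item[(ii)] $\dim L_\ord=\dim H^0(K,\fg)+[K:\BQ_p]\dim\fn$, and $\dim L_\cyc=\dim L_\ord+r$.
\end{itemize}
\end{lem}
\begin{proof}
(i) We may suppose that $\rho$ takes values in $B(A)$. By \eqref{free}, $\theta_\rho$ lifts to a character of the same type. The obstruction to lifting $\rho$ to $B(\widetilde A)$ with this character lies in $H^2(K,\fn)$, which is zero.

(ii) By \eqref{vanish} we have $H^0(K,\fb)=H^0(K,\fg)$, and an exact sequence
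$$0\to H^0(K,\fn)\to H^0(K,\fb)\to\ft\to H^1(K,\fn)\to L_*\to U_*\to0.$$
Now apply the local Euler characteristic formula to $\fn$.
\end{proof}

\section{Global cohomology}\label{s:global}

In this section we bound the number of equations of $R_n$ and $H_n$, and then pass to the limit.

\subsection{Generators and relations}
We recall the obstruction theory of \cite[\S2.2]{CHT}. Let $\widetilde L_*\subset Z^1(K_n,\fg)$ be the inverse image of $L_*$. Consider the families $(o,(z_\fp))$ with
$$o\in Z^2(\Gamma_n,\fg),\qquad z_\fp\in C^1(K_n,\fg)/\widetilde L_*,\qquad dz_\fp=o|_{G_{K_n}}.$$
Let $H^2_*(n)$ be their quotient by the families $(dy,(y|_{G_{K_n}}))$ with $y\in C^1(\Gamma_n,\fg)$.

Let $\rho$ be a global lift to $A$ of type $*$, and let $\widetilde A\to A$ be small. Choose a continuous set-theoretic lift $\tilde\rho$ to $\widetilde A$, and local lifts of type $*$ as in Lemma \ref{local}. The failure of $\tilde\rho$ to be a homomorphism gives $o$. Its differences with the local lifts give the $z_\fp$. The resulting class in $H^2_*(n)$ is zero exactly when $\rho$ has a lift to $\widetilde A$ of type $*$. Its formation commutes with restriction to $\Gamma_m$ for $m\geq n$.

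Write $H^1_*(n)$ for the tangent space of $R_n$, respectively of $H_n$. There is an exact sequence
\begin{equation}\label{les}
\begin{aligned}
0\to H^1_*(n)\to H^1(\Gamma_n,\fg)&\to\bigoplus_{\fp\mid p}H^1(K_n,\fg)/L_*\\
&\to H^2_*(n)\to H^2(\Gamma_n,\fg)\to\bigoplus_{\fp\mid p}H^2(K_n,\fg)\to0.
\end{aligned}
\end{equation}
The last map is onto by Poitou--Tate duality, since $H^0(\Gamma_n,\fg^*(1))=0$. Put
$$d_n=\dim H^1_\ord(n).$$

\begin{prop}\label{pres}
\noindent
\begin{itemize}
\item[(i)] We have $\dim H^2_\ord(n)=d_n$. The kernel of any surjection $W[\![X_1,\dots,X_{d_n}]\!]\to R_n$ can be generated by $d_n$ elements.
\item[(ii)] For some $d$, the ring $H_n$ is a quotient of $W[\![X_1,\dots,X_{d+t}]\!]$ by $d$ elements. In particular $\dim H_n\geq t+1$.
\item[(iii)] If $h_n<\infty$, then $H_n$ is free of rank $h_n$ over $W[\![Y_1,\dots,Y_t]\!]$, and $R_n$ is free of rank $h_n$ over $W$.
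\end{itemize}
\end{prop}
\begin{proof}
By (irr), (odd) and the global Euler characteristic formula,
$$\dim H^1(\Gamma_n,\fg)-\dim H^2(\Gamma_n,\fg)=[F_n:\BQ](\dim\fg-\dim\fn).$$
By Lemma \ref{local} and the local formula,
$$\dim H^1(K_n,\fg)/L_\ord-\dim H^2(K_n,\fg)=[K_n:\BQ_p](\dim\fg-\dim\fn).$$
So \eqref{les} shows that $\dim H^1_*(n)-\dim H^2_*(n)$ is $0$ for $*=\ord$ and $t$ for $*=\cyc$.

Let $I$ be the kernel of a presentation of the deformation ring with $\dim H^1_*(n)$ variables. A non-zero linear form on $I/\fm I$ defines an extension of the deformation ring by $k$. This extension does not split, because the number of variables is minimal. So the obstruction to lifting the universal deformation along it is non-zero. Thus $(I/\fm I)^*$ injects into $H^2_*(n)$. This proves (i) and (ii).

Suppose $h_n<\infty$. By \eqref{weight}, the $d$ relations in (ii), together with $p,Y_1,\dots,Y_t$, form a system of parameters of a regular local ring. They therefore form a regular sequence. So $H_n$ is a finite module of depth $t+1$ over $W[\![Y_1,\dots,Y_t]\!]$, hence is free. The assertion on $R_n$ follows from \eqref{weight}.
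\end{proof}

\subsection{Passage to the limit}\label{ss:limit}
The next proposition extends the main theorem of \cite{BC}.

\begin{prop}\label{smooth}
If $s=\dim\CT$ is finite, then $R_\infty\simeq W[\![X_1,\dots,X_s]\!]$.
\end{prop}
\begin{proof}
It is enough to prove that $\varinjlim H^2_\ord(n)=0$. For then every Artinian point of $R_\infty$ lifts along every small surjection, so $R_\infty$ is formally smooth over $W$.

Let $Q_n$ be the kernel of $H^2_\ord(n)\to H^2(\Gamma_n,\fg)$. Let $\Sha^2_n\subset H^2(\Gamma_n,\fg)$ consist of the classes which are trivial at all places above $S$. Let $V_n\subset H^1(\Gamma_n,\fg^*(1))$ consist of the classes which are orthogonal to $L_\ord$ above $p$ and trivial at the other places above $S$. Poitou--Tate duality gives an exact sequence
$$0\to Q_n\to V_n^*\to\Sha^2_n\to0,$$
in which restriction on the outer terms is the transpose of corestriction on $V_n$ \cite[Ch.~VIII]{NSW}. By \eqref{les} and Proposition \ref{pres},
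$$\dim V_n\leq\dim H^2_\ord(n)=d_n\leq s.$$

For $m>n$, the operator $\Res\circ\Cor$ on $V_m$ is
$$1+\gamma_n+\dots+\gamma_n^{p^{m-n}-1}=(\gamma-1)^{p^m-p^n}.$$
Since $\gamma-1$ is nilpotent on $V_m$, this is zero as soon as $p^m-p^n\geq s$. By (irr), restriction is injective on $H^1(\Gamma_n,\fg^*(1))$. Hence $\Cor:V_m\to V_n$ is zero for large $m$. It follows that $\varinjlim Q_n=\varinjlim\Sha^2_n=0$.

Finally, take a class in $H^2_\ord(n)$. Its image in $H^2(\Gamma_n,\fg)$ is trivial above $p$ and $\infty$. There are finitely many places $w$ of $F_\infty$ above the other primes of $S$. Each $F_{\infty,w}$ contains the unramified $\BZ_p$-extension of the completion of $F$, so $H^2(F_{\infty,w},\fg)=0$. The image therefore lies in $\Sha^2_m$ for large $m$. By the previous paragraph the class vanishes in the limit.
\end{proof}

\section{The Galois action on deformation rings}\label{s:action}

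In this section we recover $R_n$ from $R_m$, for $m\geq n$, and estimate the equations that occur.

\subsection{Descent}
\begin{prop}\label{descent}
\noindent
\begin{itemize}
\item[(i)] For each $m$ there are $1$-cocycles
$$u_1,\dots,u_t:\Delta/\Delta^{p^m}\to1+\fm\subset R_m^\times$$
with the following property. For $n\leq m$, the kernel of $R_m\to R_n$ is contained in the ideal generated by $(\gamma_n-1)R_m$ and the elements $u_i(\gamma_n)-1$.
\item[(ii)] We have $H_n=R_\infty/J_n$, where $J_n$ is the closed ideal generated by $(\gamma_n-1)R_\infty$.
\end{itemize}
\end{prop}
\begin{proof}
Let $\rho_m:\Gamma_m\to G(R_m)$ represent the universal deformation. By (irr) and induction on Artinian quotients, its centraliser in $\widehat G(R_m)$ is trivial. By the definition of the Galois action, for each $\sigma\in\Gamma_0$ there is therefore a unique lift $c(\sigma)\in G(R_m)$ of $\bar\rho(\sigma)$ such that
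\begin{equation}\label{conj}
\rho_m(\sigma\tau\sigma^{-1})=c(\sigma)\,\sigma(\rho_m(\tau))\,c(\sigma)^{-1}\qquad(\tau\in\Gamma_m).
\end{equation}
Uniqueness gives
$$c(\sigma\sigma')=c(\sigma)\,\sigma(c(\sigma')),\qquad c|_{\Gamma_m}=\rho_m.$$
In particular $c$ is continuous. If $\rho_m$ is conjugated by $g\in\widehat G(R_m)$, then $c(\sigma)$ is replaced by $g\,c(\sigma)\,\sigma(g)^{-1}$.

Fix $\fp$, and conjugate so that $\rho_m(G_{K_m})\subset B(R_m)$. By \eqref{conj} and Lemma \ref{flag}, we have $c(\sigma)\in B(R_m)$ for all $\sigma\in G_{K_0}$. Project to $T(R_m)$ and divide by $\chi$. The result is a cocycle with values in $(1+\fm)^r$. It is trivial on $I_m$ because $\rho_m$ is ordinary. Its restriction to $I_0$ thus gives $r$ cocycles on $I_0/I_m=\Delta/\Delta^{p^m}$. As $\fp$ varies we obtain $u_1,\dots,u_t$.

Let $A$ be the quotient of $R_m$ by the ideal generated by $(\gamma_n-1)R_m$. Over $A$, the map $c|_{\Gamma_n}$ is a homomorphism extending $\rho_m$. By the preceding paragraph it is locally cyclotomic, and its characters $\theta$ are given on $I_n$ by the $u_i$. It is therefore ordinary over $A'=A/(u_i(\gamma_n)-1)_i$. This yields a map $R_n\to A'$. Its composite with $R_m\to R_n$ classifies $\rho_m$ over $A'$, so it is the projection. This proves (i).

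A locally cyclotomic lift of $\bar\rho|_{\Gamma_n}$ to an Artinian ring becomes ordinary on $\Gamma_m$ for large $m$. Hence there is a $\Delta$-equivariant map $R_\infty\to H_n$. It is surjective by (irr), and it kills $J_n$. Conversely, an Artinian quotient of $R_\infty/J_n$ is a quotient of the ring $A$ above, for some $m$. The lift $c|_{\Gamma_n}$ shows that it is a quotient of $H_n$. This proves (ii).
\end{proof}

\subsection{Iteration}
\begin{lem}\label{iterate}
Let $R$ be a Noetherian coefficient ring, and $\sigma$ a $W$-automorphism of $R$ acting trivially on $\fm/(p,\fm^2)$. Let $u\in1+\fm$, and define $\Phi:R\to R$ by $\Phi(y)=u\,\sigma(y)$.
\begin{itemize}
\item[(a)] For $j\geq0$ and $y\in R$, we have $\Phi^{p^j}(y)\equiv y\bmod(p,\fm^{p^j})$.
\item[(b)] Suppose that $\Phi$ has finite order, a power of $p$. Let $x:R\to\overline\BZ_p$ be a $W$-homomorphism with $v(x(\fm))\geq p^{-j}$, where $j\geq1$. Then $x\circ\Phi^{p^j}=x$.
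\end{itemize}
\end{lem}
\begin{proof}
Filter $R$ by the ideals
$$\mathrm{Fil}^i=\sum_{2\alpha+\beta\geq i}p^\alpha\fm^\beta.$$
Thus $\mathrm{Fil}^1=\fm$ and $\mathrm{Fil}^2=(p,\fm^2)$. The graded ring is generated over $k$ by $\mathrm{Fil}^1/\mathrm{Fil}^2$ and the class of $p$ in degree two. So $\sigma$ acts trivially on it, and so does multiplication by $u$. Hence
$$(\Phi-1)^iR\subset\mathrm{Fil}^i.$$
Modulo $p$ we have $\Phi^{p^j}-1=(\Phi-1)^{p^j}$. This gives (a).

For (b), fix $y\in R$. The function $f(z)=x(\Phi^zy)$ is defined and locally constant on $\BZ_p$. Its $i$-th Mahler coefficient is $b_i=x((\Phi-1)^iy)$. Since $v(p)\geq2p^{-j}$, we have $v(b_i)\geq ip^{-j}$. By Amice's theorem \cite{Am}, a continuous function is given by a convergent power series on each coset of $p^j\BZ_p$ if $v(b_i)-v(\lfloor i/p^j\rfloor!)\to\infty$. This holds here, because $v(\lfloor i/p^j\rfloor!)\leq ip^{-j}/(p-1)$. A locally constant power series is constant. Therefore $f(p^j)=f(0)$.
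\end{proof}

\begin{cor}\label{deep}
Suppose that $\gamma_a$ acts trivially on $\CT$, and let $a<n\leq m$.
\begin{itemize}
\item[(a)] The kernel of $R_m\to R_n$ is contained in $(p,\fm^{p^{n-a}})$.
\item[(b)] A $W$-homomorphism $x:R_m\to\overline\BZ_p$ with $v(x(\fm))\geq p^{a-n}$ factors through $R_n$.
\end{itemize}
\end{cor}
\begin{proof}
Apply Lemma \ref{iterate} to $R=R_m$, with $\sigma=\gamma_a$ and $j=n-a$. For $u=1$ we have $\Phi^{p^j}=\gamma_n$. For $u=u_i(\gamma_a)$, the cocycle relation gives
$$\Phi^z(y)=u_i(\gamma_a^z)\,\gamma_a^z(y).$$
So $\Phi^{p^{m-a}}=1$ and $\Phi^{p^j}(1)=u_i(\gamma_n)$. Thus all the generators in Proposition \ref{descent}(i) lie in $(p,\fm^{p^{n-a}})$, and in case (b) they are killed by $x$.
\end{proof}

\section{Main result}\label{s:main}

\subsection{Growth of the deformation rings}
We use the following fact \cite[Thm.~14.9]{Mat}. If $f_1,\dots,f_d$ lie in the $b$-th power of the maximal ideal of $k[\![X_1,\dots,X_d]\!]$, then
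\begin{equation}\label{bezout}
\dim_k k[\![X_1,\dots,X_d]\!]/(f_1,\dots,f_d)\geq b^d.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The structure of $R_\infty$ is given by Proposition \ref{smooth}. Its quotient $H_0$ has dimension at least $t+1$, so $s\geq t$. On $\CT$ we have $(\gamma-1)^s=0$ and $\gamma_j-1=(\gamma-1)^{p^j}$. Hence $p^{a-1}<s$.

The inequality is trivial for $n\leq a$, so let $n>a$. Corollary \ref{deep}(a), applied for all $m$, shows that the kernel of $W[\![X_1,\dots,X_s]\!]\to R_n$ lies in $(p,\fm^{p^{n-a}})$. In particular $d_n=s$. By Proposition \ref{pres}(i), this kernel is generated by $s$ elements. Now \eqref{bezout} gives $h_n\geq p^{s(n-a)}$.

(ii) By Proposition \ref{descent}(ii) and Lemma \ref{local}(ii),
$$\dim\ker\big((\gamma-1)^{p^n}\mid\CT\big)=\dim H^1_\cyc(n)\leq d_n+t.$$
So the kernels of the powers of $\gamma-1$ are finite-dimensional. Their union is $\CT$, which is infinite. If two consecutive kernels were equal, all later ones would be equal too. Hence the kernels increase strictly, and $d_n\geq p^n-t$.

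In a presentation of $R_n/pR_n$ with $d_n$ variables, the relations vanish to order at least two. By Proposition \ref{pres}(i) and \eqref{bezout}, we get $h_n\geq2^{d_n}$.

(iii) Suppose that $R_\infty$ is Noetherian and $s=t$. Then $R_\infty$ is a domain of dimension $t+1$, and $\dim H_0\geq t+1$. So $R_\infty=H_0$. Thus $\Delta$ acts trivially and $H_n=H_0$ for all $n$. By \eqref{weight},
$$R_n=H_0/\big((1+Y_1)^{p^n}-1,\dots,(1+Y_t)^{p^n}-1\big).$$
This has rank $h_0p^{tn}$ by Proposition \ref{pres}(iii).

Conversely, suppose that $\sigma=\gamma_{n-1}$ acts trivially on $R_n$ for some $n\geq1$. We show that $R_\infty$ is Noetherian with $s=t$.

Let $\mathfrak a=(Y_1,\dots,Y_t)\subset W[\![Y_1,\dots,Y_t]\!]$. On the free module $H_n$, the element $\sigma$ acts by a matrix of finite order which is congruent to $1$ modulo $\mathfrak a$. The groups $\mathfrak a^i/\mathfrak a^{i+1}$ are torsion-free, so this matrix is the identity. By Proposition \ref{descent}(ii), this means that $J_{n-1}=J_n$.

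Let $J$ be the image of this ideal in some $R_m$. It is generated by the elements
$$(\gamma_n-1)y=(1+\sigma+\dots+\sigma^{p-1})(\sigma-1)y,\qquad y\in R_m,$$
and $(\sigma-1)y\in J$. So the nilpotent operator $1+\sigma+\dots+\sigma^{p-1}=(\sigma-1)^{p-1}$ is surjective on $J/\fm J$. Hence $J=0$. As $m$ was arbitrary, $R_\infty=H_{n-1}$. This ring is Noetherian of dimension $t+1$, by Proposition \ref{pres}(iii). So $s=t$.

Finally, for any $n\geq1$, the ring
$$H_{n-1}/\big((1+Y_1)^p-1,\dots,(1+Y_t)^p-1\big)$$
is a quotient of $R_n$ on which $\gamma_{n-1}$ acts trivially. It is free of rank $p^th_{n-1}$ over $W$. If $\gamma_{n-1}$ acts non-trivially on the free $W$-module $R_n$, this quotient is proper. Then $h_n>p^th_{n-1}$.
\end{proof}

\subsection{Hilbert modular forms}\label{ss:auto}
Let the hypotheses be those of Theorem \ref{hilbert}. By cyclic base change, $\bar\rho|_{\Gamma_n}$ has an ordinary automorphic lift. Its restriction to $F_n(\zeta_p)$ is absolutely irreducible, by Clifford theory, since $F_n(\zeta_p)/F(\zeta_p)$ is cyclic of odd degree. As $p\geq7$, the image of this restriction is adequate. The following three results therefore apply.
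\begin{itemize}
\item[(A)] Every ordinary lift of $\bar\rho|_{\Gamma_n}$ to $\overline\BZ_p$ is automorphic \cite[Thm.~2.4.1]{BLGGT}.
\item[(B)] Let $L/F_n$ be a totally imaginary quadratic extension, split at the finite places above $S$, and linearly disjoint from the field cut out by $\bar\rho$. The ring classifying polarised deformations of $\bar\rho|_{G_L}$ which are unramified outside $S$, and semistable ordinary of weight two above $p$, is finite over $W$ \cite[Thm.~2.4.2]{BLGGT}.
\item[(C)] For $\pi\in\CE_n$, a class in $H^1(\Gamma_n,\Ad^0\rho_\pi)$ which is de Rham above $p$ is zero \cite[Thm.~B]{Al}.
\end{itemize}

\begin{lem}\label{RT}
The ring $R_n$ is finite, flat over $W$, and reduced. The map $\pi\mapsto\rho_\pi$ is a $\Delta$-equivariant bijection from $\CE_n$ onto $\Hom_W(R_n,\overline\BZ_p)$. In particular $|\CE_n|=h_n$.
\end{lem}
\begin{proof}
The local ordinary lifting rings are formally smooth, by Lemma \ref{local}. Their points in characteristic zero are semistable ordinary. So restriction to $G_L$ defines a map from the ring in (B) to $R_n$. It is surjective, because restriction along a quadratic extension is injective on $H^1(\Gamma_n,\fg)$. Hence $h_n<\infty$, and $R_n$ is flat by Proposition \ref{pres}(iii).

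The bijection follows from (A) and strong multiplicity one. A first-order ordinary deformation of $\rho_\pi$ is an ordinary $p$-adic representation at each $\fp$, hence is de Rham. By (C), all tangent spaces of $R_n[1/p]$ vanish. So $R_n$ is reduced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hilbert}]
Let $\wp_n$ be the kernel of the map $R_n\otimes_W\CO\to\CO$ given by $\rho$. By \cite[Prop.~1.2]{Wi}, whose proof applies over any base field, $\Sel_n=\Hom_\CO(\wp_n/\wp_n^2,E/\CO)$. Thus
$$X=\varprojlim\wp_n/\wp_n^2,\qquad X\otimes_\CO k=\CT^*.$$

By Proposition \ref{descent}(ii), $X/(\gamma_n-1)X$ is the cotangent module of $H_n\otimes_W\CO$ at $\rho$. Its quotient by the images of $Y_1,\dots,Y_e$ is $\wp_n/\wp_n^2$, which is finite by Lemma \ref{RT}. So $X/(\gamma_n-1)X$ is a finitely generated $\CO$-module of rank at most $e$, for every $n$. Hence $X$ is finitely generated and torsion over $\CO[\![\Delta]\!]$.

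It follows that $\mu=0$ if and only if $\CT$ is finite, that is, if and only if $R_\infty$ is Noetherian. In that case $X\simeq\CO^s$ by Proposition \ref{smooth}, so $s=\lambda$.

Here $t=e$. The three cases now follow from Theorem \ref{main} and Lemma \ref{RT}, since $p^{n-a}>p^{n-1}/\lambda$ when $\mu=0$. In cases (b) and (c), $\gamma_{n-1}$ acts non-trivially on the flat reduced ring $R_n$. It therefore moves some $\pi\in\CE_n$. Such a $\pi$ is not a base change from $F_{n-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fields}]
Since $\bar\rho|_{\Gamma_n}$ is absolutely irreducible, $R_n$ is generated over $W$ by traces. So the point $x$ attached to $\pi$ takes values in an extension of $\BQ_p$ with ramification index at most $p^j$. Thus $v(x(\fm))\geq p^{-j}$. By Corollary \ref{deep}(b), $x$ factors through $R_{a+j}$. The first assertion follows from Lemma \ref{RT}.

An elliptic curve as in the statement is defined over some $F_n$, and has the stated properties over $F_n$ for $n$ large. Its Tate module gives a point $R_n\to W$, which factors through $R_{a+1}$. There are at most $h_{a+1}$ such points. By Faltings' isogeny theorem, two curves giving the same point are isogenous over some layer.
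\end{proof}

\end{document}
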